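\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{propA}{Proposition A1}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Noncommutative finite-zone operators and spectral curves in the Weyl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We prove that for every $g$ the spectral curves of commuting ordinary differential operators with polynomial coefficients are dense in the moduli space of curves of genus $g$. The operators are constructed explicitly from a Weierstrass function with values in the Weyl algebra. In the appendix, commuting finite-zone operators of coprime orders over any associative algebra are computed by means of quasideterminants.

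\section*{Introduction}

Finite-zone operators with coefficients in an associative algebra $A$ were considered by Etingof, Gelfand and Retakh \cite[A3]{EGR}. Such an operator $M$ commutes with a second operator $N$. When $A$ is finite dimensional over its center, the pair has a spectral curve, from which $M$ can be recovered. For other algebras, as they point out, there may be no curve, and they leave the computation of $M$ open.

The basic algebra of the second kind is the Weyl algebra $A_1$, generated over $\C$ by $x$ and $p=\hbar\, d/dx$, $\hbar\ne0$. Set
\[
f(x)=x^3+\alpha x+\beta,\qquad D=\hbar^{-1}(p^2-f(x)),\qquad a'=[D,a].
\]
Then
\[
x'=2p,\qquad x''=6x^2+2\alpha. \tag{1}
\]
So $x$ is a Weierstrass function with values in $A_1$, and $-2x$ is a stationary solution of the noncommutative KdV equation (cf.\ \cite{BM}). The derivation is inner, so on replacing the derivative by $D$ we turn commuting differential operators into commuting elements of $A_1$. The one-zone Schr\"odinger operator becomes $D^2-2x$. This is the element whose centralizer Dixmier \cite{Di} found to be the ring of an elliptic curve.

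By \cite{BC}, two commuting nonscalar elements $L,L'\in A_1$ are algebraically dependent. Hence the fraction field of $\C[L,L']$ is the function field of a compact Riemann surface, which we call the \emph{spectral curve} of the pair. Which curves occur? This is part of the problem, usually attributed to Gelfand, of describing commuting operators with polynomial coefficients.

Krichever and Novikov \cite{KN} described the commuting operators of rank 2 and genus 1, and Grinevich \cite{Gr} singled out those with rational coefficients. Mironov \cite{Mi} found the first examples in $A_1$ of higher genus. Further families are due to Mokhov \cite{Mo} and Oganesyan \cite{Og}, and every elliptic curve occurs \cite{MZ}. In all these families the curves are hyperelliptic, and the number of parameters does not grow with the genus. The only nonhyperelliptic examples of rank 2 that we know of are the trigonal curves of genus 3 in \cite{Iv}.

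Our main result is that \emph{every compact Riemann surface is a limit of spectral curves of commuting elements of $A_1$, of the same genus} (Theorem 3.3). Thus polynomiality of the coefficients imposes no closed condition on the curve. To prove this we attach to each polynomial $w$ of degree $n\ge1$ an irreducible curve $C$ of arithmetic genus $n$ with a point $\infty$, and embed the ring of functions on $C\setminus\infty$ in $A_1$ (Theorem 2.3). The case $n=1$ is Dixmier's example, and $n=2$ already gives the general curve of genus 2. Whether every curve occurs remains open. The appendix gives a formula for $M$ over an arbitrary algebra when the orders of $M$ and $N$ are coprime.

The construction deforms the theory of elliptic solitons of Krichever \cite{Kr} and Treibich--Verdier \cite{TV}, which is the case $\hbar=0$. The Lam\'e function is replaced by a formal solution of the linear system for the first Painlev\'e equation \cite{JM}. Our curves lie on Okamoto's surface for that equation \cite{Ok}, and are analogous to the Du Val curves of \cite{ABFS}. Stabilizers of spaces of Laurent series are used as in \cite{SW}, and the action of $A_1$ on such series is modelled on \cite{KS}. The Fourier--Mukai transforms of \cite{Ar}, \cite{BN} suggested the construction, but the proofs do not use them.

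\section{Formal Baker functions}

In Sections 1 and 2 we fix $\alpha,\beta$ and $\hbar\neq0$. The monomials $x^ip^\e D^j$, where $i,j\ge0$ and $\e\in\{0,1\}$, form a basis of $A_1$. We give such a monomial the weight $2i+3\e+j$. The number $2i+3\e$ takes each of the values $0,2,3,4,\dots$ once, so there are $1+r(r+1)/2$ monomials of weight $\le r$. Since $[p,x]=\hbar$, the algebra $A_1$ has no nonzero finite dimensional modules.

Let $\wp=y^{-2}+O(y^2)$ be the series with $\wp_y^2=4f(\wp)$. Put
\[
v=\tfrac12\wp_y=-y^{-3}+\dots,\qquad \delta=\frac1{2v}\,\partial_y-\frac{v_y}{4v^2}.
\]
Then $[\delta,\wp]=1$ and $v\delta+\delta v=\partial_y$. Hence $A_1$ acts on $\C((y))$ by
\[
x=\wp,\qquad p=v+\hbar\delta,\qquad D=\partial_y+\hbar\delta^2. \tag{1.1}
\]
Note that $\delta$ raises the order in $y$ by at least 2.

Let $S$ be the surface
\[
\mu^2=f(\la)+\hbar\ka, \tag{1.2}
\]
and let $\OO=\C[\la,\mu]$ be its ring of functions. The monomials $\la^i\mu^\e\ka^j$ form a basis of $\OO$, and we again give them the weight $2i+3\e+j$. By (1.2), this defines a ring filtration. We say that a series $\sum\phi_jy^j\in\OO((y))$ has weight $\le n$ if each $\phi_j$ has weight $\le n+j$. The operators $x,p,D$ raise the weight of a series by at most $2,3,1$, respectively.

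\begin{proposition}
There is a series $e_1=y^{-1}+\ka+O(y)\in\OO((y))$ of weight $\le1$ such that $e_1$ and $e_2=(\ka-D)e_1=y^{-2}+\dots$ satisfy
\[
\begin{aligned}
pe_1&=\mu e_1-(x-\la)e_2,\\
pe_2&=-(x^2+\la x+\la^2+\alpha)e_1-\mu e_2,\\
(\ka-D)e_2&=(2x+\la)e_1.
\end{aligned}\tag{1.3}
\]
\end{proposition}

\begin{proof}
The first equation says that $e_1$ is killed by $p-\mu+(x-\la)(\ka-D)$. This operator sends $y^j$ to
\[
-(j+1)y^{j-3}+\ka y^{j-2}+\sum_{i\ge2}c_{ij}y^{j-3+i},
\]
where $c_{ij}$ has weight $\le i$. So it kills a unique series $y^{-1}+\dots$, and this series has the stated weight and constant term.

Apply $p$ to the first equation and use $p^2=f(x)+\hbar D$ and (1.2). We get
\[
(x-\la)pe_2=(f(\la)-f(x))e_1-\mu(x-\la)e_2,
\]
which gives the second equation. Applying $p$ to the second equation, we get $p^2e_2=(f(x)+\hbar\ka)e_2-\hbar(2x+\la)e_1$, which is the third.
\end{proof}

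By (1.3), $V=\OO[x]e_1+\OO[x]e_2$ is an $A_1$-submodule of $\OO((y))$. The series $x^ie_1,x^ie_2$ have leading terms $y^{-1},y^{-2},y^{-3},\dots$. Thus an element of $V$ is determined by its polar part, which can be arbitrary. The same holds after any extension or specialization of the coefficient ring $\OO$.

For $w\in\C[y^{-1}]$ define $\psi_w\in V$ and $F_w\in\OO$ by
\[
\psi_w=w+F_w+O(y). \tag{1.4}
\]
We call $\psi_w$ the Baker function. Both $\psi_w$ and $F_w$ are linear in $w$, and for $w=1$ they equal $0$ and $-1$. If $w$ has degree $n$ in $y^{-1}$, then successive elimination of the polar terms shows that $\psi_w$ and $F_w$ have weight $\le n$.

We need the behaviour of these functions at infinity. On the part of $S$ where $\la\neq0$ and $|\mu^2/\la^3-1|<1$, define $z$ by $z^2=1/\la$, $\operatorname{Re}(z^3\mu)>0$. Set
\[
k=\ka+1/z,\qquad m=zk.
\]
Either of the pairs $(z,k)$, $(z,m)$ is a coordinate system there, and
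\[
\la=z^{-2},\qquad \ka=\frac{m-1}z,\qquad
\mu=z^{-3}\sqrt{1+\alpha z^4+\hbar(m-1)z^5+\beta z^6}. \tag{1.5}
\]
Let $\hat S$ be the complex surface obtained by adding two disjoint divisors to $S$:
\[
\ell=\{z=0,\ k\in\C\}\ \text{ in the chart }(z,k),\qquad
\ell'=\{z=0,\ m\ne0\}\ \text{ in the chart }(z,m).
\]
The form
\[
\Omega=\frac{d\la\wedge d\ka}{2\mu}=-\frac{dz\wedge dk}{z^3\mu}=-\frac{dz\wedge dm}{z\cdot z^3\mu} \tag{1.6}
\]
has no zeros on $\hat S$. Its only pole is a simple one along $\ell'$.

If $F\in\OO$ has weight $\le n$, then $z^nF$ is holomorphic in $(z,m)$ near $z=0$. Define its symbol by $\sigma_n(F)=z^nF|_{z=0}\in\C[m]$. A monomial $\la^i\mu^\e\ka^j$ of weight $n$ has symbol $(m-1)^j$. So $\sigma_n(F)$ is a combination of the $(m-1)^j$ with $j\le n$, $j\ne n-1$, and it vanishes only if $F$ has weight $<n$.

For a series $\phi$ of weight $\le n$ put $\sigma_n(\phi)=\sum_j\sigma_{n+j}(\phi_j)Y^j$. On symbols the operators $x,p,D$ act as $Y^{-2},-Y^{-3},\partial_Y$.

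\begin{proposition}
Let $w$ be monic of degree $n\ge1$. Then
\[
\sigma_n(F_w)=\frac{(-m)^{n-1}(m-n)}{n!},\qquad
\sigma_n(\psi_w)\big|_{m=n}=Y^{-n}e^{nY}\sum_{i=0}^n\frac{(-nY)^i}{i!}. \tag{1.7}
\]
In the last series the coefficient of $Y^j$ is nonzero for every $j\ge1$.
\end{proposition}

\begin{proof}
The symbol of $e_1$ is the unique series $Y^{-1}+\dots$ killed by
\[
-Y^{-3}-1+(Y^{-2}-1)(m-1-\partial_Y).
\]
Substitution shows that
\[
\sigma_1(e_1)=e^{mY}(Y^{-1}-1),\qquad \sigma_2(e_2)=e^{mY}(Y^{-2}-Y^{-1}+1).
\]
Hence $e^{-mY}\sigma_n(\psi_w)$ is a $\C[m]$-linear combination of $Y^{-1}-1,Y^{-2},Y^{-3},\dots$. It has no positive powers of $Y$, and its coefficients of $Y^0$ and $Y^{-1}$ add up to zero. On the other hand, $\sigma_n(\psi_w)=Y^{-n}+\sigma_n(F_w)+O(Y)$. These facts give both formulas. The coefficient of $Y^j$ equals
\[
\frac{n^{n+j}}{(n+j)!}\sum_{i=0}^n(-1)^i\binom{n+j}i=(-1)^n\frac{n^{n+j}}{(n+j)!}\binom{n+j-1}{n}. \qedhere
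\]
\end{proof}

Call a function \emph{regular} if it is holomorphic in a neighbourhood of $\ell$.

\begin{proposition}
(i) For every $w$ the function $zF_w$ is regular. There is a series $\tilde\psi$ with regular coefficients which coincides with $\psi_w$ at the points of $S$ near $\ell$ where $F_w=0$.

(ii) If $w$ has degree $n\ge1$, then $zF_w|_\ell$ is a polynomial in $k$ of degree exactly $n-1$.

(iii) Conversely, if $F\in\OO$ and $zF$ is regular, then $F=F_w$ for some $w$.
\end{proposition}

\begin{proof}
(i) Put
\[
\tilde e=ze_1=zy^{-1}+(zk-1)+O(y),\qquad u=e_2+e_1/z=(k-D)e_1=y^{-2}+\dots.
\]
By (1.5), the functions $\rho=(\mu-z^{-3})/z$ and $\rho_1=(2\rho-\alpha)/z$ are regular. The last equation of (1.3) reads $(D-k)u=-2(xe_1+u/z)$. The first two give
\[
pu=(2\rho-\alpha-x^2)e_1-(z\rho+x/z)u.
\]
Therefore
\[
(D-k)\tilde e=-zu,\qquad \bigl(p-\tfrac12x(D-k)+z\rho\bigr)u=\rho_1\tilde e. \tag{1.8}
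\]
The operators on the left have regular coefficients. They send $y^j$ to $jy^{j-1}+\dots$ and $-(1+j/2)y^{j-3}+\dots$, respectively. So (1.8) expresses the coefficients $\tilde e_j$ ($j\ge1$) and $u_j$ ($j\ge-1$) through coefficients with smaller indices. By induction, all coefficients of $\tilde e$ and $u$ are regular.

The series $D^iu$ have orders $-2,-3,\dots$ and constant leading coefficients, and $zk-1$ is invertible near $\ell$. Hence a combination of these series and $\tilde e$, with regular coefficients, has the form
\[
\tilde\psi=w+Gy^{-1}+O(y)
\]
with $G$ regular. Comparing polar parts, we get $\tilde\psi=\psi_w+Ge_1$. Comparing constant terms, we get $F_w+G\ka=0$, that is, $zF_w=(1-zk)G$. This proves (i).

(ii), (iii) Let $F$ have weight $n\ge1$, and expand $z^nF=\sum b_{ij}z^im^j$. Then
\[
zF=\sum b_{ij}z^{i+j-n+1}k^j .
\]
If $zF$ is regular, then $b_{ij}=0$ for $i+j<n-1$, and $zF|_\ell=\sum_{i+j=n-1}b_{ij}k^j$. For $F=F_w$ we have $b_{0,n-1}\neq0$ by (1.7), which proves (ii).

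For any $F$ with $zF$ regular we see that $\sigma_n(F)$ is divisible by $m^{n-1}$. It has degree $\le n$ and no term $(m-1)^{n-1}$, so it is proportional to $m^{n-1}(m-n)$. Thus we can lower the weight of $F$ by subtracting a multiple of $F_{y^{-n}}$, and (iii) follows by induction.
\end{proof}

\section{Commuting operators}

Fix a monic $w$ of degree $n\ge1$, and write $F=F_w$. Let $C$ be the closure in $\hat S$ of the plane curve $F=0$.

\begin{proposition}
The polynomial $F$ is irreducible, and $C$ is compact. The curve $C$ meets $\ell'$ in a single point $\infty$, at which $m=n$. This point is smooth, and $z$ is a local parameter there.
\end{proposition}

\begin{proof}
By (1.7), $F$ has weight $n$ and contains the monomial $\ka^n$. So on the curve $|\ka|\le c(1+|\la|^{1/2}+|\mu|^{1/3})$ for some constant $c$. Together with (1.2), this gives $\mu=O(1+|\la|^{3/2})$ and $\ka=O(1+|\la|^{1/2})$. Thus outside a compact subset of $S$ the curve lies in a region where $z$ is small and $m$ is bounded.

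By (1.7) and Rouch\'e's theorem, for small $z$ the function $z^nF$ has exactly $n$ zeros $m$ in a large disc. One of them traces a smooth branch through the point $\infty=(0,n)$, transversal to $\ell'$. By Proposition 1.3(ii), there are $n-1$ zeros for which $k$ stays bounded as $z\to0$. These account for all the others. So $C$ is compact and meets $\ell'$ only at $\infty$.

Suppose that a component of $C$ does not contain $\infty$. By Proposition 1.3(i), the coefficients of $\psi_w$ are bounded on it, hence constant. For $s\in S$ let $V_s\subset\C((y))$ be the specialization of $V$. This $A_1$-module is simple. Indeed, applying powers of $D$ to a nonzero element shows that a nonzero submodule has finite codimension, so the quotient is zero.

Thus $V_s=A_1\psi_w(s)$ is constant along the component. But $V_s$ determines $e_1(s)$, which is its only element with leading term $y^{-1}$. By Proposition 1.1, $e_1(s)$ determines $\ka$, then $\la$, and then $\mu$. This is a contradiction, so $C$ is irreducible. Since $F$ vanishes to first order along the branch at $\infty$, it is an irreducible polynomial.
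\end{proof}

Let $K$ be the function field of $C$. Let $R\subset K$ consist of the functions which, near each point of $C\setminus\infty$, are restrictions of holomorphic functions on $\hat S$. The restriction of the Baker function to $C$ has the form
\[
\psi=w+\sum_{j\ge1}h_jy^j,
\]
and $h_j\in R$ by Proposition 1.3(i).

\begin{proposition}
The function $h_j$ has a pole of order $n+j$ at $\infty$. The functions $1,h_1,h_2,\dots$ form a basis of $R$. In particular, $C$ has arithmetic genus $n$.
\end{proposition}

\begin{proof}
The first claim follows from Proposition 1.2. An element of $R$ with no pole is constant. So it remains to show that no $h\in R$ has a pole of order $d$ with $1\le d\le n$.

Let $F^*=F_{y^{d-n}}$, and let $\omega$ be the Poincar\'e residue of $F^*\Omega/F$ on $C$. Near $\ell$ we have $F^*/F=zF^*/zF$. So outside $\ell'$ this 2-form has at most a simple pole along $C$ and no other poles. Hence $h\omega$ is a section of the dualizing sheaf on $C\setminus\infty$. Over each point of $C\setminus\infty$, its residues on the normalization therefore add up to zero.

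At $\infty$ the function $z^{n-d}F^*$ is nonzero, by (1.7) if $d<n$, and because $F^*=-1$ if $d=n$. By (1.6), $\omega$ vanishes at $\infty$ to order exactly $d-1$. Thus $h\omega$ has a simple pole there, which contradicts the residue theorem.
\end{proof}

Put
\[
U=\C w+y\C[[y]],\qquad B_w=\{a\in A_1:\ aU\subset U\}.
\]
If $a$ has weight $\le d$, then $ay^j\in U$ for all $j>d$. So the elements of $B_w$ of weight $\le d$ are found from a finite system of linear equations.

\begin{theorem}
(i) For every $h\in R$ there is a unique $L_h\in A_1$ such that $L_h\psi=h\psi$.

(ii) If $h$ has a pole of order $d$, then $L_h$ is a differential operator of order $2d$ with constant highest coefficient.

(iii) The map $h\mapsto L_h$ is an algebra isomorphism $R\to B_w$.
\end{theorem}

\begin{proof}
(i) Let $\Gamma$ be the set of series in $K[x]e_1+K[x]e_2\subset K((y))$ all of whose coefficients lie in $R$. It carries commuting actions of $A_1$ and $R$, and contains $\psi$. We will show that it is a free $A_1$-module with generator $\psi$.

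Let $\Gamma_d$ consist of those $\phi=\sum\phi_jy^j\in\Gamma$ for which each $z^{d+j}\phi_j$ is finite at $\infty$. Since $e_1,e_2$ have finite weight, $\Gamma$ is the union of the $\Gamma_d$. An element of $\Gamma_d$ is determined by its coefficients $\phi_{-1},\dots,\phi_{-d}$, which have poles of order at most $d-1,\dots,0$. By Proposition 2.2, the elements of $R$ with a pole of order $\le i$ form a space of dimension $\max(1,i+1-n)$ for $i\ge0$. Therefore
\[
\dim\Gamma_{n+r}\le n+r(r+1)/2. \tag{2.1}
\]

Now let $a\in A_1$ be nonzero of weight exactly $r$. Then $a\psi\in\Gamma_{n+r}$. On symbols $a$ acts as $\sum_{j\le J}a_jY^{j-r}\partial_Y^j$, where $J\le r$ and $a_J\ne0$. By (1.7), the symbol of $\psi$ at $\infty$ is $e^{nY}$ times a polynomial in $Y^{-1}$ with constant term $c\ne0$. So the symbol of $a\psi$ at $\infty$ is
\[
e^{nY}\bigl(ca_Jn^JY^{J-r}+\text{lower powers of }Y\bigr)\ne0. \tag{2.2}
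\]
In particular, $a\psi\notin\Gamma_{n+r-1}$, and the map $a\mapsto a\psi$ is injective.

It follows that $A_1\psi\cap\Gamma_{n+r}$ has dimension at least $1+r(r+1)/2$. By (2.1), the $A_1$-module $\Gamma/A_1\psi$ has dimension at most $n-1$. Being finite dimensional, it is zero. Since $h\psi\in\Gamma$, this proves (i).

(ii) The series $h\psi$ lies in $\Gamma_{n+d}$, and its symbol at $\infty$ is a nonzero multiple of that of $\psi$. Comparing with (2.2) for $a=L_h$, we get $r=d$ and $J=d$. So $L_h$ has weight $d$ and contains the monomial $D^d$. All other monomials of weight $\le d$ have order less than $2d$.

(iii) We have $L_hL_{h^*}\psi=hh^*\psi$, so by (i) the map is an injective homomorphism. For $a\in A_1$ we have $a\psi=aw+\sum h_j\,ay^j$. Since $1,h_1,h_2,\dots$ are linearly independent, $a\in B_w$ if and only if $a\psi=hw+O(y)$ for some $h\in R$. Elements of $\Gamma$ are determined by their polar parts, so this is equivalent to $a\psi=h\psi$.
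\end{proof}

\begin{corollary}
The normalization of $C$ is the spectral curve of two commuting operators with polynomial coefficients, of orders $2n+2$ and $2n+4$. For general $w$ the curve $C$ is smooth of genus $n$.
\end{corollary}

\begin{proof}
The functions $h_1,h_2$ have coprime degrees $n+1,n+2$, so they generate $K$. By Proposition 1.3(ii) and linearity in $w$, the polynomial $zF_w|_\ell$ has simple roots for general $w$. Then $C$ is smooth along $\ell$. Adding a constant $c$ to $w$ replaces $F_w$ by $F_w-c$, and the plane curve $F_w=c$ is smooth for all but finitely many $c$.
\end{proof}

\noindent{\bf Example 1.} Let $w=y^{-1}$. Then $F=\ka$, $\psi=e_1$, and $C$ is the cubic $\mu^2=f(\la)$. From (1.3) we get Dixmier's pair
\[
L_\la=D^2-2x,\qquad L_\mu=DL_\la-xD+p.
\]

\noindent{\bf Example 2.} Let $w=y^{-2}+b/2$ and $\hbar=1$. Then $\psi=-De_1$ and $2F=\la-\ka^2-b$. So $C$ is the curve
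\[
\mu^2=f(\ka^2+b)+\ka. \tag{2.3}
\]
Put $h=\mu+\ka^3+\frac32b\ka$ and
\[
L=D(D^2-6x+3b),\qquad L'=D\bigl(L+4p-(2x+b)D\bigr). \tag{2.4}
\]
Equations (1.3) give $L\psi=4h\psi$ and $L'\psi=(8\ka h+4\alpha+3b^2)\psi$, and these two eigenvalues generate $K$. The identity $[L,L']=0$ can also be checked directly from (1).

\begin{corollary}
Every curve of genus 2 whose automorphism group has order 2 is the spectral curve of a pair (2.4).
\end{corollary}

\begin{proof}
The right side of (2.3) is an arbitrary polynomial $\ka^6+a_4\ka^4+a_2\ka^2+\ka+a_0$. Let the given curve be $\mu^2=s(\ka)$, where $s$ is a binary sextic with simple roots. Its covariant
\[
9s^2s_{\ka\ka\ka}-18ss_\ka s_{\ka\ka}+10s_\ka^3
\]
is a binary form of degree 12 with no root in common with $s$. Move one of its roots to infinity, and remove the term $\ka^5$ by a translation. The vanishing of the covariant at infinity means that the term $\ka^3$ disappears too. The coefficient of $\ka$ is nonzero, since otherwise $\ka\mapsto-\ka$ is an extra automorphism. It remains to rescale $\ka$ and $\mu$.
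\end{proof}

\section{Density of spectral curves}

In this section we obtain curves of genus $g$ as normalizations of the curves $C$, with $n$ allowed to be large. We first approximate a given curve by one lying on $\hat S$ for $\hbar=0$, and then deform $\hbar$. The first step belongs to the theory of elliptic solitons (cf.\ \cite{CPP}, \cite{GK}). We include a proof, since we need the additional property (b) below.

Let $X$ be a compact Riemann surface of genus $g\ge1$ with a point $\infty$. Denote its canonical and tangent bundles by $K_X$ and $T_X$. Call a pair of meromorphic differentials $\eta_1,\eta_2$ \emph{good} if

(a) each has real periods, a double pole at $\infty$, and no other poles;

(b) they have no common zeros;

(c) the holomorphic differential of the form $\eta_1+\tau\eta_2$, $\tau\in\C$, is nonzero at $\infty$.

\begin{proposition}
The curves which carry a good pair with integer periods are dense in the moduli space $\mathcal M_g$.
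\end{proposition}

\begin{proof}
We first show that every $X$ carries a good pair. Let $q$ vary in a disc with coordinate $t$. Let $\eta_q$ be the differential with the single pole $dt/(t-t(q))^2$ whose cohomology class lies in $H^{0,1}(X)$. It depends holomorphically on $q$. Let $\omega_q$ be the holomorphic differential with the conjugate class. By Riemann's reciprocity law, $\omega_q$ is a nonzero constant times
\[
\sum_i\overline{(\xi_i/dt)(q)}\,\xi_i,
\]
where $\xi_1,\dots,\xi_g$ is an orthonormal basis of holomorphic differentials. The $\xi_i$ have no common zero. Hence $\omega_q(q)\ne0$, and no point is a zero of $\omega_q$ for an open set of $q$.

On a smaller disc, the zeros of $\eta_q$ are holomorphic functions of $q$, and the zeros of $\omega_q$ are nonconstant antiholomorphic functions of $q$. So for some $q$ there is no common zero. Then $\eta_1=\eta_q+\omega_q$, $\eta_2=i(\eta_q-\omega_q)$ is a good pair for $\infty=q$.

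Now we move the periods. By (a) and (b), contraction with $\eta_1,\eta_2$ gives an exact sequence
\[
0\to T_X(-\infty)\to\OO_X(\infty)^{2}\to K_X(3\infty)\to0 .
\]
Since $H^1(K_X(3\infty))=0$, the map $H^1(T_X(-\infty))\to H^1(\OO_X(\infty))^2$ is onto.

Let $\nu$ range over a finite dimensional space of smooth Beltrami differentials spanning $H^1(T_X(-\infty))$. Let $\theta_1,\theta_2$ range over a finite dimensional space of real closed 1-forms spanning $H^1(X,\mathbb R)$. We take all of these to vanish near $\infty$. Consider the equations
\[
\theta_i^{0,1}+\bar\partial\varphi_i=\nu\cdot(\eta_i+\theta_i^{1,0}+\partial\varphi_i),\qquad i=1,2, \tag{3.1}
\]
for $\nu$ and sections $\varphi_i$ of $\OO_X(\infty)$ of H\"older class $C^{1,1/2}$. Their linearization at zero is $(\nu,\varphi_1,\varphi_2)\mapsto(\bar\partial\varphi_i-\nu\eta_i)_{i=1,2}$. This operator is Fredholm, and it is onto by the previous paragraph. By the implicit function theorem, (3.1) has a solution for all small $\theta_i$, which tends to zero with the $\theta_i$.

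Equations (3.1) say that the closed forms $\eta_i+\theta_i+d\varphi_i$ have type $(1,0)$ in the complex structure defined by $\nu$. So they are meromorphic in that structure, with at most a double pole at $\infty$ and no other poles. For small $\theta_i$ they form a good pair. Their periods are those of $\eta_i+\theta_i$, which can be made rational by arbitrarily small $\theta_i$. It remains to multiply by a common denominator.
\end{proof}

If $f$ has simple roots, then the surface (1.2) is smooth for $\hbar=0$ as well, and (1.5), (1.6) remain valid. We thus get a holomorphic family of surfaces $\hat S_\hbar$, $\hbar\in\C$.

\begin{proposition}
Let $X$ carry a good pair with integer periods. Then, for some $f$ with simple roots, there is a holomorphic immersion $X\to\hat S_0$ which meets $\ell'$ only at the point $\infty$, and does so transversally.
\end{proposition}

\begin{proof}
Let $\omega=\eta_1+\tau\eta_2$ be as in (c). A nonzero holomorphic differential cannot have only real periods, so $\tau\notin\mathbb R$. Let $\wp,\zeta$ be the Weierstrass functions of the lattice $\mathbb Z+\tau\mathbb Z$, and define $f$ by $\wp_u^2=4f(\wp)$. Let $\gamma_1,\gamma_2$ be the increments of $\zeta$ along $1,\tau$, and put $\eta=\gamma_1\eta_1+\gamma_2\eta_2$. By Legendre's relation, $\gamma_1\tau\ne\gamma_2$. So $\omega,\eta$ span the same plane as $\eta_1,\eta_2$. In particular, they have no common zeros, and $\eta$ has a double pole at $\infty$.

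Set $u=\int_\infty\omega$ and
\[
\la=\wp(u),\qquad \mu=-\tfrac12\wp_u(u),\qquad \ka=\textstyle\int\eta-\zeta(u).
\]
These are single-valued meromorphic functions on $X$, and $\mu^2=f(\la)$. Where $u$ is not in the lattice, they define a map to the surface (1.2) with $\hbar=0$. It is an immersion, because $du=\omega$ and $d(\ka+\zeta(u))=\eta$.

Near any other point choose the branch of $u$ which vanishes there. Then $z=u+O(u^5)$, and $k=\ka+1/z$ differs from $\int\eta$ by a holomorphic function of $u$. If the point is not $\infty$, we get an immersion in the chart $(z,k)$. At $\infty$ the function $z$ is a local parameter by (c), and $k$ has a simple pole. So $m=zk$ is holomorphic and nonzero there.
\end{proof}

We will use Kodaira's stability theorem \cite{Ko}. It says the following. Let $\mathcal Y\to\C$ be a holomorphic submersion, and let $X$ be a compact submanifold of the fiber $Y_0$, whose normal bundle $\mathcal N$ in $Y_0$ has $H^1(X,\mathcal N)=0$. Then $X$ extends to a holomorphic family of compact submanifolds $X_\hbar\subset Y_\hbar$ for small $\hbar$. The theorem also applies to immersions: extend the immersion to a local diffeomorphism from a tubular neighbourhood of $X$ to $\mathcal Y$, and pull back the complex structure.

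\begin{theorem}
For every $g\ge1$, the spectral curves of genus $g$ of pairs of commuting elements of $A_1$ are dense in $\mathcal M_g$ in the classical topology. It suffices to use pairs of operators with highest coefficient $1$ and orders $2n+2$, $2n+4$, $n\ge g$.
\end{theorem}

\begin{proof}
By Proposition 3.1, it is enough to approximate a curve $X$ as in Proposition 3.2. The divisor of $\Omega$ is $-\ell'$, so by adjunction the normal bundle of $X\to\hat S_0$ is $K_X(\infty)$. Its first cohomology vanishes. By Kodaira's theorem, we get a holomorphic family of curves $X_\hbar$ with $X_0=X$, together with maps $X_\hbar\to\hat S_\hbar$. For small $\hbar$ the curve $X_\hbar$ still meets $\ell'$ once, transversally. We will show that for small $\hbar\ne0$ it is the normalization of one of the curves $C$ of Section 2.

Fix such an $\hbar$. The functions $\la,\mu$ are meromorphic on $X_\hbar$, $\la$ is nonconstant, and $\mu$ has poles only at poles of $\la$. So the characteristic polynomial of $\mu$ over $\C(\la)$,
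\[
F(\la,\mu)=\prod_{q:\ \la(q)=\la}(\mu-\mu(q)),
\]
belongs to $\C[\la,\mu]=\OO$. Let us estimate it in the chart $(z,k)$, for fixed $k$ and $z\to0$.

Let $n$ be the intersection number of $X_\hbar$ with $\ell+\ell'$. The fiber of $X_\hbar$ over $\la=z^{-2}$ consists of $n$ points $q_i$ with first coordinate $z$ and $n$ points $q_i'$ with first coordinate $-z$. The coordinate $m$ is bounded at all of them. One of the $q_i$, say $q_1$, approaches $\ell'$, and $k(q_1)=O(1/z)$. The other $q_i$ approach $\ell$, so $k(q_i)$ is bounded for $i\ge2$. By (1.5),
\[
\mu-\mu(q_i)=O\bigl(z^3(k-k(q_i))\bigr),\qquad \mu-\mu(q_i')=O(z^{-3}).
\]
Multiplying these estimates, we get $F=O(1/z)$. Since $F$ is meromorphic along $\ell$, the function $zF$ is regular.

By Proposition 1.3(iii), $F$ is proportional to $F_w$ for a monic $w$ of positive degree. By Proposition 2.1 it is irreducible, so $\la$ and $\mu$ generate the function field of $X_\hbar$. By Corollary 2.4, $X_\hbar$ is the spectral curve of a pair of the required form. Finally, $X_\hbar\to X$ in $\mathcal M_g$ as $\hbar\to0$.
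\end{proof}

\begin{corollary}
The curves whose function field embeds in the skew field of fractions of $A_1$ are dense in $\mathcal M_g$. For every $g\ge3$ there are spectral curves in $A_1$ of genus $g$ which have no nontrivial automorphisms and have the maximal gonality $\lfloor(g+3)/2\rfloor$.
\end{corollary}

\begin{proof}
The first claim is immediate. The conditions in the second define a nonempty open subset of $\mathcal M_g$.
\end{proof}

\noindent{\bf Remark.} Theorem 3.3 concerns function fields. When $n>g$, the ring that we embed in $A_1$ belongs to a singular model of $X_\hbar$. We do not claim that the ring of the smooth curve $X_\hbar\setminus\infty$ embeds in that case.

\section*{Appendix: Finite-zone operators over an arbitrary algebra}

Here we return to the question of \cite[A3]{EGR}, and compute $M$ from its initial data without a spectral curve. The argument is an instance of the factorization method (cf.\ \cite{SW}, \cite{Mu}).

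Let $A$ be any associative $\C$-algebra with unit, and let $\partial=d/ds$. Let $M,N\in A[[s]][\partial]$ be commuting operators of coprime orders $n,r$. Suppose that their highest coefficients are 1 and their next coefficients are complex numbers. After rescaling $N$, this holds for the finite-zone pairs of coprime orders in \cite{EGR}. Choose integers $a>0$ and $b$ with $ar-bn=1$. Then, for a unique $c\in\C$,
\[
Z=N^aM^{-b}-c=\partial+Z_-,
\]
where $Z_-$ is a pseudodifferential operator of negative order.

Let $\mathcal E=A[[s]]((\partial^{-1}))$. The quotient $\mathcal E/s\mathcal E=A((\partial^{-1}))$ is a left $A$-module and a right $\mathcal E$-module. The classes
\[
\e_{jn+i}=\partial^iM^j,\qquad 0\le i<n,\quad j\in\mathbb Z,
\]
form a topological basis, and those with $j\ge0$ form a basis of $A[\partial]$.

In this basis $M$ acts as the shift by $n$. The operator $N$ commutes with this shift, so it acts by a periodic band matrix. That matrix is found by expanding $N,\partial N,\dots,\partial^{n-1}N$ at $s=0$. Hence $\e_iZ=\sum_j\mathsf Z_{ij}\e_j$, where $\mathsf Z$ is a periodic band matrix. Its entries are noncommutative polynomials in finitely many Taylor coefficients of $M$ and $N$ at $0$. Consider the block Toeplitz matrix
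\[
T(t)=\bigl(\exp(-t\mathsf Z)_{ij}\bigr)_{i,j\ge0}.
\]
It is a power series in $t$ with band matrices as coefficients, and $T(0)=1$. So it is invertible.

\begin{propA}
Let $\chi_j(s)=(T(s)^{-1})_{0j}$. Then for all $\phi\in A[[s]]$
\[
M\phi=|W(\chi_0,\dots,\chi_{n-1},\phi)|_{n+1,n+1},
\]
where $W$ is the Wronski matrix and $|\cdot|_{n+1,n+1}$ is the quasideterminant.
\end{propA}

\begin{proof}
Let $\chi(t)=\sum_{j\ge0}\tilde\chi_j(t)\e_j$ be the class of $e^{t\partial}$. By Taylor's formula, $e^{t\partial}P(s)=P(s+t)e^{t\partial}$ for $P\in\mathcal E$. Taking $P=M$ and $s=0$, we get $\chi\cdot M=M(t,d/dt)\chi$. Since $M$ shifts the basis by $n$, the functions $\tilde\chi_0,\dots,\tilde\chi_{n-1}$ are killed by $M(t,d/dt)$. Their Wronski matrix at $0$ is the identity, because $\e_j=\partial^j$ for $0\le j<n$. By \cite[Theorem 1.1(i)]{EGR}, a monic operator of order $n$ with $n$ solutions whose Wronski matrix is invertible is given by the above quasideterminant of these solutions.

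It remains to show that $\tilde\chi_j=\chi_j$. The series $G=e^{tZ}e^{-t\partial}$ satisfies $G(0)=1$ and $dG/dt=G\,Z_-(s+t)$. So $G-1$ and $G^{-1}-1$ have negative order. Thus $\chi\cdot e^{-tZ}$, which is the class of $G^{-1}$, equals $\e_0$ plus a combination of the $\e_j$ with $j<0$. This means that $(\tilde\chi_0,\tilde\chi_1,\dots)\,T=(1,0,0,\dots)$.
\end{proof}

\end{document}
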